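\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dmu}{\,{\rm d}\mu}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\hk}{\mathsf{p}}
\newcommand{\loc}{{\rm loc}}

\title[Liouville theorems from volume growth]{Liouville theorems on sub-Riemannian manifolds without Laplacian cut-off functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Liouville theorems of Wang and Zhang for semilinear subelliptic, parabolic and hyperbolic inequalities under a generalized curvature-dimension condition. Cut-off functions with bounded sub-Laplacian are replaced by an explicit function of the distance and of the solution. Curvature then enters only through the volume of balls. We also show that the positivity condition on the parabolic initial datum needs an integrability convention.
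\end{abstract}

\maketitle

\section{Introduction}

In $\R^n$, the inequalities $-\Delta u\gs|u|^p$, $\partial_tu-\Delta u\gs|u|^p$ and $\partial_{tt}u-\Delta u\gs|u|^p$ have the critical exponents $\frac n{n-2}$, $1+\frac2n$ and $\frac{n+1}{n-1}$. The last two go back to Fujita \cite{Fu} and Kato \cite{Ka}. All three cases can be treated by the test function method of Mitidieri and Pohozaev \cite{MP}, which Pohozaev and V\'eron \cite{PV} carried over to the Heisenberg groups.

On a complete Riemannian manifold, volume growth alone rules out \emph{nonnegative} solutions of the elliptic and parabolic inequalities; see \cite{GS,MMP} and, most recently, \cite{QS}. For the hyperbolic inequality and for solutions that change sign, the usual argument needs cut-off functions with $|\Delta\varphi_R|\ls CR^{-2}$. For this reason Monticelli, Punzo and Squassina \cite{MPS} assume a lower Ricci bound. Wang and Zhang \cite{WZ} constructed such functions on sub-Riemannian manifolds. Our aim is to prove their main theorem without them.

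We work in the framework of \cite{WZ}. Let $M$ be a connected manifold with a smooth positive measure $\mu$. Let $L$ be a sub-Laplacian, locally of the form $L=-\sum X_i^*X_i$ with smooth bracket-generating vector fields $X_i$. Write $\Gamma(f,h)=\sum X_if\,X_ih$ and $\Gamma(f)=\Gamma(f,f)$. The distance
$$d_L(x,y)=\sup\{|f(x)-f(y)|:\ f\in C^\infty(M),\ \Gamma(f)\ls1\}$$
is always assumed complete. We fix $x_0\in M$ and put $r=d_L(x_0,\cdot)$, $B_R=\{r<R\}$, $P_t=e^{tL}$ and $p'=p/(p-1)$.

Let $\Gamma^Z$ be a second nonnegative symmetric first-order bilinear form. Set $\Gamma_2(f)=\frac12L\Gamma(f)-\Gamma(f,Lf)$, and define $\Gamma_2^Z$ from $\Gamma^Z$ in the same way.

\begin{definition}[Baudoin--Garofalo \cite{BG}]
Let $\rho_2>0$, $\kappa\gs0$ and $0<d\ls\infty$. The condition ${\rm CD}(0,\rho_2,\kappa,d)$ means that
$$\Gamma_2(f)+\nu\Gamma_2^Z(f)\gs\tfrac1d(Lf)^2-\tfrac\kappa\nu\Gamma(f)+\rho_2\Gamma^Z(f)\qquad\text{for all } f\in C^\infty(M),\ \nu>0.$$
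\end{definition}

The standing hypotheses of that theory are the following.
\begin{itemize}
\item[(H1)] There are $h_k\in C_0^\infty(M)$ with $h_k\nearrow1$ and $\|\Gamma(h_k)\|_\infty+\|\Gamma^Z(h_k)\|_\infty\to0$.
\item[(H2)] $\Gamma(f,\Gamma^Z(f))=\Gamma^Z(f,\Gamma(f))$ for all $f\in C^\infty(M)$.
\item[(H3)] Any two points are joined by a subunit curve.
\item[(H4)] $P_t1=1$, and $\Gamma(P_tf)+\Gamma^Z(P_tf)$ is bounded on $[0,T]\times M$ for all $f\in C_0^\infty(M)$ and $T>0$.
\end{itemize}

We study weak solutions (see Section \ref{s4}), with no restriction on sign or growth, of
\begin{align}
-Lu&\gs|u|^p, \label{E}\\
\partial_tu-Lu&\gs|u|^p,\qquad u(0)=u_0, \label{P}\\
\partial_{tt}u-Lu&\gs|u|^p,\qquad u(0)=u_0,\quad \partial_tu(0)=u_1. \label{W}
\end{align}
The data lie in $L^1_\loc(M)$. We write $g=u_0$ for \eqref{P} and $g=u_1$ for \eqref{W}. The condition
\begin{equation}\label{data}
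\liminf_{R\to\infty}\int_{B_R}g\dmu>0
\end{equation}
is read with the convention that $\int_Mg\dmu$ exists, so that $g^-\in L^1(M)$. Remark \ref{rem} explains why a convention is needed.

\begin{theorem}[Wang--Zhang {\cite[Theorem 1.2]{WZ}}]\label{main}
Assume {\rm(H1)--(H4)} and ${\rm CD}(0,\rho_2,\kappa,d)$, and let $D=\big(1+\frac{3\kappa}{2\rho_2}\big)d$.
\begin{itemize}
\item[(1)] If $1<p\ls\frac D{D-2}$, then \eqref{E} has only the zero solution.
\item[(2)] If $1<p\ls1+\frac2D$ and $u_0$ satisfies \eqref{data}, then \eqref{P} has no global solution.
\item[(3)] If $1<p\ls\frac{D+1}{D-1}$ and $u_1$ satisfies \eqref{data}, then \eqref{W} has no global solution.
\end{itemize}
\end{theorem}

Our argument proves a stronger statement, in which neither curvature nor $\Gamma^Z$ appears. Put
$$I_R(g)=\int_{B_R}g^+\dmu-\int_{B_{3R}}g^-\dmu,\qquad I(g)=\limsup_{R\to\infty}I_R(g).$$
If $g^-\in L^1(M)$, then $I(g)=\int_Mg\dmu$.

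\begin{theorem}\label{vol}
Let $p>1$, and suppose that $\mu(B_R)\ls C_0R^N$ for all $R\gs1$.
\begin{itemize}
\item[(1)] If $N\ls2p'$, then \eqref{E} has only the zero solution.
\item[(2)] If $N+2\ls2p'$, $I(u_0)\gs0$ and $u$ is a global solution of \eqref{P}, then $u=0$ and $I(u_0)=0$.
\item[(3)] If $N+1\ls2p'$, $I(u_1)\gs0$ and $u$ is a global solution of \eqref{W}, then $u=0$ and $I(u_1)=0$.
\end{itemize}
\end{theorem}

For instance, this applies to every Carnot group, with $N$ the homogeneous dimension. Part (3) also removes the Ricci bound from the case $V\equiv1$ of \cite[Theorem 2.1]{MPS}.

The proof has two steps. First, for a supersolution $U$ we use the cut-off function
$$\varphi=\eta\Big(\frac rR+\beta\Big(\frac Uk\Big)\Big),$$
where $\eta$ is decreasing and $\beta$ is increasing and bounded. One integration by parts and the completion of a square bound $-\int\varphi LU$ from above, using only $\Gamma(r)\ls1$. Second, averaging in time turns both evolution inequalities into subelliptic ones. The proof in \cite{WZ} uses the same volume bound as ours. In addition it needs the distance comparison theorem of \cite{BBGM}, a $\Gamma_2$ gradient estimate for $P_t$, and a two-stage construction of cut-off functions. None of these three is used here.

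Several ingredients have precedents. Testing with a decreasing function of the solution is classical for nonnegative solutions, where one takes a negative power \cite{MP,GS,MMP,QS}. Sideris \cite{Si} averaged solutions of wave equations in time for another purpose. Local smoothing of distributional subsolutions takes the place of Laplacian cut-offs in \cite{PVV}. We have not found in the literature the cut-off function above, or its combination with time averaging.

\begin{remark}\label{rem}
No function class for the data is specified in \cite[Theorem 1.2]{WZ}. The proof there passes from \eqref{data} to a positive lower bound for $\int g\varphi_R^\alpha\dmu$, where $\varphi_R$ is not radial. This step needs control of $g^-$. Indeed, Section \ref{s5} shows that part (2) is \emph{false} for arbitrary $u_0\in L^1_\loc$ satisfying \eqref{data}. For part (3) we make no claim when $u_1$ satisfies \eqref{data} but $u_1^-\notin L^1$ and $I(u_1)\ls0$.
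\end{remark}

Section \ref{s2} collects the known facts that we use. Section \ref{s3} treats the cut-off function, and Section \ref{s4} proves both theorems. Section \ref{s5} contains the counterexample and plays no role in those proofs.

\section{Preliminaries}\label{s2}

\subsection{The distance and the heat kernel}\label{s21}
The following standard facts involve no curvature.

(a) The function $r$ is continuous and closed balls are compact. The weak derivatives $X_ir$ are bounded functions, and $\Gamma(r)\ls1$ a.e.\ \cite{GN}.

(b) The semigroup $P_t$ is strongly continuous on $L^q(M)$ for $1\ls q<\infty$ \cite[Theorem 1.4.1]{Da}. Its kernel $\hk_t(x,y)$ is smooth, positive and symmetric, and $P_t1\ls1$. As $t\to0$, the kernel and all its derivatives tend to $0$ locally uniformly on $\{x\ne y\}$. Indeed, its extension by zero to $t\ls0$ is annihilated by $2\partial_t-L_x-L_y$ on that set, and so is smooth there by H\"ormander's theorem \cite{Ho}.

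\subsection{Volume growth}
Under the assumptions of Theorem \ref{main}, with $d<\infty$, the Harnack inequality of Baudoin and Garofalo \cite{BG} (see also \cite[Section 2.2]{BBG}) states that
$$\hk_s(x,y)\ls\hk_t(x,z)\Big(\frac ts\Big)^{D/2}\exp\Big(\frac Dd\,\frac{d_L(y,z)^2}{4(t-s)}\Big),\qquad 0<s<t.$$
As in \cite{BBG}, take $x=y=x_0$, $s=1$, $t=2R^2$, and integrate over $z\in B_R$. Since $P_t1\ls1$, we get
\begin{equation}\label{growth}
\mu(B_R)\ls\frac{2^{D/2}e^{D/(4d)}}{\hk_1(x_0,x_0)}\,R^D,\qquad R\gs1.
\end{equation}
This is our only use of curvature.

\section{The construction of cut-off functions}\label{s3}

In Sections \ref{s3} and \ref{s4}, $C$ denotes constants depending only on $p$. Let $m=\frac{p+1}2$, so that $1<m<p$. Define an increasing $C^1$ function $\beta:\R\to(0,1)$ by
$$\beta(s)=\frac{m-1}2\int_{-\infty}^s(1+|\sigma|)^{-m}\,{\rm d}\sigma.$$
Fix a smooth nonincreasing function $\eta$ with $\eta=1$ on $(-\infty,2]$, $\eta=0$ on $[3,\infty)$, and
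\begin{equation}\label{eta}
|\eta'|+|\eta''|\ls C\eta^{m/p}\ls C\eta^{1/p}.
\end{equation}
To obtain \eqref{eta}, raise any such profile to an integer power $\gs4p'$. For $R,k>0$ and a measurable function $U$ on $M$, set
$$\varphi=\varphi[U]=\eta\Big(\frac rR+\beta\Big(\frac Uk\Big)\Big).$$
Whatever $U$ is, $\mathbf 1_{B_R}\ls\varphi\ls\mathbf 1_{B_{3R}}$.

\begin{proposition}\label{key}
Let $U\in L^p_\loc(M)$ and $H\in L^1_\loc(M)$ satisfy $-LU\gs H$ in the sense of distributions. For all $R,\lambda>0$ there is $k>0$ such that
\begin{equation}\label{keyineq}
\int_MH\varphi\dmu\ls\lambda\int_{M\setminus B_R}|U|^p\varphi\dmu+C\lambda^{1-p'}R^{-2p'}\mu(B_{3R}).
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $U$ is smooth. By \S\ref{s21}(a), $\varphi$ has compact support and bounded weak derivatives $X_i\varphi$. Hence $\int H\varphi\dmu\ls\int\Gamma(U,\varphi)\dmu$. The chain rule and the inequality $ay-by^2\ls a^2/(4b)$ give
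$$\Gamma(U,\varphi)=-|\eta'|\Big(\frac{\Gamma(U,r)}R+\frac{\beta'}k\Gamma(U)\Big)
\ls|\eta'|\Big(\frac{\sqrt{\Gamma(U)}}R-\frac{\beta'}k\Gamma(U)\Big)\ls\frac k{4R^2}\,\frac{|\eta'|}{\beta'}.$$
The right side vanishes outside $B_{3R}\setminus B_R$. By \eqref{eta}, $\varphi\ls1$ and $m<p$,
$$\frac{|\eta'|}{\beta'}\ls C\varphi^{m/p}\Big(1+\frac{|U|}k\Big)^m\ls C\Big(1+\varphi^{1/p}\frac{|U|}k\Big)^p.$$
Thus $\Gamma(U,\varphi)\ls C_1R^{-2}(k^{1-p}|U|^p\varphi+k)$ on $B_{3R}\setminus B_R$, with $C_1=C_1(p)$. Choose $k$ so that $C_1R^{-2}k^{1-p}=\lambda$, and integrate. This gives \eqref{keyineq}, with $k$ independent of $U$.

In general we mollify. Take $0\ls\chi\in C_0^\infty(M)$ equal to $1$ near $\overline{B_{3R}}$. The distribution $E=L(\chi U)-\chi LU$ has compact support disjoint from $\overline{B_{3R}}$, and $-L(\chi U)\gs\chi H-E$. Applying this inequality to $\hk_t(x,\cdot)$ shows that the smooth function $U_t=P_t(\chi U)$ satisfies
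$$-LU_t(x)\gs H_t(x):=P_t(\chi H)(x)-\langle E,\hk_t(x,\cdot)\rangle.$$
By \S\ref{s21}(b), $U_t\to U$ in $L^p(B_{3R})$ and $H_t\to H$ in $L^1(B_{3R})$ as $t\to0$. Along a sequence, $\varphi[U_t]\to\varphi[U]$ boundedly and a.e. So \eqref{keyineq} for $(U_t,H_t)$ passes to the limit.
\end{proof}

\section{Liouville-type theorems (Proof of Theorems \ref{main} and \ref{vol})}\label{s4}

Assume that $\mu(B_R)\ls C_0R^N$ for $R\gs1$.

\subsection{Subelliptic case}
A weak solution of \eqref{E} is a function $u\in L^p_\loc(M)$ satisfying \eqref{E} in the sense of distributions.

\begin{proof}[Proof of Theorem \ref{vol}(1)]
Apply Proposition \ref{key} with $U=u$ and $H=|u|^p$. Since $N\ls2p'$, for $R\gs1$ and $\lambda\gs1$ we get
$$\int_{B_R}|u|^p\dmu\ls(\lambda-1)\int_{M\setminus B_R}|u|^p\varphi\dmu+3^NC_0C\lambda^{1-p'}.$$
The choice $\lambda=1$ shows that $u\in L^p(M)$. Now let $R\to\infty$ and then $\lambda\to\infty$ to obtain $u=0$.
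\end{proof}

\subsection{Parabolic and hyperbolic cases}
Let $j=1$ for \eqref{P} and $j=2$ for \eqref{W}.

\begin{definition}
A global weak solution is a function $u\in L^p_\loc([0,\infty)\times M)$ such that, for all $0\ls\Phi\in C_0^\infty([0,\infty)\times M)$,
\begin{equation}\label{weak}
\iint|u|^p\Phi+\int_Mg\,\Phi(0)\dmu-(j-1)\int_Mu_0\,\partial_t\Phi(0)\dmu\ls\iint u\big((-\partial_t)^j\Phi-L\Phi\big).
\end{equation}
Double integrals are taken with respect to ${\rm d}\mu\dt$.
\end{definition}

For $j=2$, the term $\partial_{tt}\Phi$ is printed with the opposite sign in \cite{WZ}. The proof below works for either sign.

\begin{proof}[Proof of Theorem \ref{vol}(2) and (3)]
The hypothesis on $N$ reads $N+\frac2j\ls2p'$. Let $R\gs1$ and $\lambda\gs\frac12$, and put
$$T=R^{2/j},\qquad\tau(t)=\eta(t/T),\qquad U=\int_0^\infty u\,\tau\dt,\qquad Q_R=[0,2T]\times B_R.$$
Taking $\Phi=\tau(t)\psi(x)$ in \eqref{weak}, with $0\ls\psi\in C_0^\infty(M)$ arbitrary, shows that
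$$-LU\gs H:=g+\int_0^\infty\big(|u|^p\tau-|u|\,|\tau^{(j)}|\big)\dt$$
in the sense of distributions on $M$. By \eqref{eta}, $|\tau^{(j)}|\ls CR^{-2}\tau^{1/p}\mathbf 1_{(2T,3T)}$. The inequalities of H\"older and Young therefore give
\begin{gather*}
(3T)^{1-p}|U|^p\ls\int_0^\infty|u|^p\tau\dt,\\
\int_0^\infty|u|\,|\tau^{(j)}|\dt\ls\lambda\int_{2T}^{3T}|u|^p\tau\dt+C\lambda^{1-p'}R^{-2p'}T.
\end{gather*}
Apply Proposition \ref{key} with $\lambda(3T)^{1-p}$ in place of $\lambda$, and note that $(1-p)(1-p')=1$. With the last two estimates, this yields
$$\iint|u|^p\tau\varphi+\int_Mg\varphi\dmu\ls2\lambda\iint_{Q_R^c}|u|^p\tau\varphi+C\lambda^{1-p'}R^{-2p'}T\mu(B_{3R}).$$
Since $\tau\varphi=1$ on $Q_R$ and $\int g\varphi\dmu\gs I_R(g)$, we obtain
\begin{equation}\label{final}
\iint_{Q_R}|u|^p+I_R(g)\ls(2\lambda-1)\iint_{Q_R^c}|u|^p\tau\varphi+3^NC_0C\lambda^{1-p'}R^{N+\frac2j-2p'}.
\end{equation}
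Let $R\to\infty$ along a sequence with $I_R(g)\to I(g)\gs0$. The choice $\lambda=\frac12$ shows that $u\in L^p([0,\infty)\times M)$. Hence, for each fixed $\lambda$, the first term on the right tends to $0$. Letting $\lambda\to\infty$ afterwards gives $\iint|u|^p+I(g)\ls0$, so both terms vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $d=\infty$, the ranges of $p$ are empty. Otherwise \eqref{growth} allows us to take $N=D$ in Theorem \ref{vol}. The three conditions on $p$ give $D\ls2p'$, $D+2\ls2p'$ and $D+1\ls2p'$ respectively, and \eqref{data} gives $I(g)>0$.
\end{proof}

\begin{remark}
Estimate \eqref{final} only requires the solution to exist beyond time $3R^{2/j}$. Take $\lambda=\frac12$ and the datum $\varepsilon g$, where $g$ satisfies \eqref{data}. For subcritical $p$ and small $\varepsilon$, the lifespan is then $O(\varepsilon^{-1/a})$, with $a=\frac1{p-1}-\frac N2$ for \eqref{P} and $a=\frac{p+1}{p-1}-N$ for \eqref{W}. For $N=D$ these are the bounds of \cite[Theorem 1.4]{WZ}.
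\end{remark}

\section{The condition on the initial data}\label{s5}

Let $S=\R/2\pi\mathbb Z$. The flat cylinder $M=\R\times S$ satisfies the assumptions of Theorem \ref{main} with $\Gamma^Z=0$, $\kappa=0$ and $d=D=2$. The example below exploits the corner of $r$ along the cut locus.

\begin{proposition}
For $1<p<\frac32$ there is $u_0\in L^\infty_\loc(\R\times S)$ with $\int_{B_R}u_0\dmu\to+\infty$ for which \eqref{P} has a global weak solution.
\end{proposition}

\begin{proof}
Use coordinates $(x,s)$ with $|s|\ls\pi$, and let $x_0=(0,\pi)$. Then $r^2=x^2+(\pi-|s|)^2$. Fix $\gamma\in(0,1)$ with $(2+\gamma)p<3$, and $c>0$ with $(4c)^p\ls c$. For real $n\gs1$ put
$$w_n(s)=n^{2+\gamma}\big(\mathbf 1_{\{1/n<|s|<2/n\}}-\mathbf 1_{\{|s|<1/n\}}\big).$$

\emph{Solutions on the circle.} The function $w_n$ is the second derivative of a function of $L^1$ norm $O(n^{\gamma-1})$. So $v_n(t)=e^{t\partial_s^2}w_n$ satisfies
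$$\|v_n(t)\|_q\ls C\min\big\{n^{2+\gamma-\frac1q},\ n^{\gamma-1}t^{-\frac32+\frac1{2q}}\big\},\qquad 0<t\ls1,\quad 1\ls q\ls\infty.$$
Splitting at $t=n^{-2}$ gives $\int_0^1\|v_n\|_p^p\dt\ls Cn^{(2+\gamma)p-3}\to0$. Also $\int_{1/2}^1\|v_n\|_\infty\dt\to0$.

Since $\|e^{t\partial_s^2}\|_{1\to q}\ls Ct^{-\frac12(1-\frac1q)}$, the Duhamel operator $K$ is bounded from $L^1((0,1)\times S)$ to $L^p((0,1)\times S)$ and to $L^1(0,1;L^\infty(S))$. For large $n$, the contraction principle therefore gives a solution of $y_n=v_n+2^pK|y_n|^p$ with
$$\int_0^1\|y_n\|_p^p\dt+\int_{1/2}^1\|y_n\|_\infty\dt\to0.$$
For large $n$, choose $t_n\in(\frac12,1)$ with $y_n(t_n)\ls c$. Set $z_n=y_n-c(2-t)$ for $t<t_n$, and $z_n=0$ afterwards. Before $t_n$ we have $(\partial_t-\partial_s^2)z_n=2^p|y_n|^p+c\gs|z_n|^p$, and at $t_n$ the function jumps upward. Thus $z_n$ is a global weak solution of \eqref{P} on $S$ with datum $w_n-2c$. The $z_n$ are bounded in $L^p((0,\infty)\times S)$.

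\emph{A solution on the cylinder.} For integers $i\gs0$ let $n_i=(i+i_0)^{3/\gamma}$, with $i_0\gs1$ large. Put
$$a_i(t,x)=e^{t\partial_x^2}\mathbf 1_{\{i\ls|x|<i+1\}},\qquad u=\sum_ia_iz_{n_i}.$$
We have $\sum a_i=1$, so $|u|^p\ls\sum a_i|z_{n_i}|^p$. This series converges in $L^1_\loc$, by the Gaussian decay of $a_i$ in $i$. Test the inequality for $z_{n_i}$ with $\int a_i\Phi\,{\rm d}x$ and sum over $i$. The result is \eqref{weak} for $u$, with datum $u_0=w_{n_i}(s)-2c$ on $\{i\ls|x|<i+1\}$.

\emph{Integrals over balls.} For $|x|<R$, the slice of $B_R$ at $x$ is $\{|s|>\sigma(x)\}$, where $\sigma(x)=\pi-\sqrt{R^2-x^2}$. The integral of $w_n$ over $\{|s|>\sigma\}$ is always nonnegative, and it equals $2\sigma n^{2+\gamma}$ for $0\ls\sigma\ls1/n$.

Let $R$ be large and $n_*=n_{\lfloor R\rfloor}$. Consider the interval of $x>0$ on which $\frac1{2n_*}\ls\sigma(x)\ls\frac1{n_*}$. It lies in $(R-1,R)$, where $n_*/2\ls n_i\ls n_*$. So each of its slices contributes at least $n_*^{1+\gamma}/8$ to the integral of $u_0+2c$. Its length is at least $1/(2n_*R)$, because $\sigma'\ls R$ on it. Hence
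$$\int_{B_R}u_0\dmu\gs\frac{n_*^\gamma}{16R}-8\pi cR\gs\frac{R^2}{16}-8\pi cR\longrightarrow+\infty.\qedhere$$
\end{proof}

\end{document}
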